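# Zero noise limit for stochastic heat equations with a Peano point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which solutions of the ill-posed problem $\partial_tu=\Delta u+f(u)$, $u(0)=0$, are selected by a vanishing noise that is white in time and rough in space. The typical drift is $f(u)=Au_+^\alpha-Bu_-^\alpha$ with $\alpha\in(0,1)$. For the ordinary equation $\dot x=f(x)$ with $A,B>0$, Bafico and Baldi proved that the limit charges both extremal solutions. We show that this principle fails for the heat equation.

If $A>B$, by however little, the limit is deterministic and equals the maximal solution, in every space dimension. If $A=B$, for space-time white noise on the circle, neither extremal solution is selected. Every limit law is then atomless. It is carried by solutions that leave zero at once and oscillate of order $t^{-1/2}$ times between values of order $\pm t^{1/(1-\alpha)}$ as $t\searrow0$.

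## 1. Introduction

### 1.1. Selection by noise in finite and infinite dimension

A differential equation with a non-Lipschitz drift may have many solutions issued from one point, which is then called a Peano point. Additive noise restores uniqueness, and one hopes to single out the relevant solutions by letting the noise vanish. The model result is that of Bafico and Baldi [4]. For
$$f(u)=Au_+^\alpha-Bu_-^\alpha,\qquad \alpha\in(0,1),\quad A,B>0,\tag{1.1}$$
the solution of $dX=f(X)\,dt+\varepsilon\,dW$, $X_0=0$, converges in law to a mixture of the maximal and minimal solutions of $\dot x=f(x)$. The weights are proportional to $A^{1/(1+\alpha)}$ and $B^{1/(1+\alpha)}$. Other proofs are in [9, 24]. Both weights remain positive for fractional noise [16].

In $\mathbb R^n$, Delarue and Maurelli [10] treated gradient drifts with a point singularity. They showed that the particle leaves immediately, along local maxima of the angular profile of the potential. Other singularities and regularizations are considered in [12, 21, 23], and [15] shows that a limit need not exist for general Hölder drifts.

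Much of the interest in the question comes from partial differential equations, see [13]. Noise is known to restore uniqueness for semilinear heat equations [6, 18], but little is known about selection. The available results concern linear transport [3, 8], or curvature flow forced by a noise that depends on time only [11]. We know of no earlier selection theorem for a semilinear heat equation with a Peano point and a noise that is rough in space.

### 1.2. The equation

On the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider
$$\partial_tu^\varepsilon=\Delta u^\varepsilon+f(u^\varepsilon)+\varepsilon\xi,\qquad u^\varepsilon(0,\cdot)=0.\tag{1.2}$$
For $\varepsilon=0$ and $f$ as in (1.1), uniqueness fails [1, 14]. Set $\gamma=1/(1-\alpha)$. The extremal solutions are $((1-\alpha)At)^\gamma$ and $-((1-\alpha)Bt)^\gamma$.

When $d=1$ and $\xi$ is white, (1.2) is the equation $dX=\nabla V(X)\,dt+\varepsilon\,dW$ of [10], set in $L^2(\mathbb T)$. The potential is $V(u)=\int(F(u)-\frac12u_x^2)$, with $F'=f$. The new feature is that the Peano point is unstable in infinitely many directions at once. The drift overtakes the noise at a very small time $t_\varepsilon$, the transition time of [9]. At that time, regions of size $\sqrt{t_\varepsilon}$ choose their signs almost independently, and each sign has a positive density. The limit is decided by the competition between these regions over all the scales from $t_\varepsilon$ to $1$.

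We prove that this competition has a sharp transition at $A=B$. For $A>B$, the positive phase wins in infinitesimal time. The main tool is the superconcentration of a threshold, proved by Chatterjee's hypercontractivity method [7]. Thresholds were used in this way for Gaussian percolation in [22].

For $A=B$, the competition never ends, and at time $t$ it takes place at the scale $\sqrt t$. Energy methods typically bound a coarsening length from above only [20]. Here the solution could also linger near small periodic equilibria. We obtain two-sided bounds, with no logarithmic loss, by an induction on scales. It combines Harris's inequality and sprinkling, both borrowed from percolation [17], with a quantitative form of backward uniqueness. The latter uses the Dirichlet quotient as in [5]; see [2] for backward uniqueness in sublinear equations.

Section 2 contains the assumptions and statements. Sections 3 and 4 treat the unbalanced drift. Sections 5 to 7, which are independent of them, treat the balanced drift.

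## 2. Assumptions and statements

### 2.1. Assumptions

Let $p_t$ be the heat kernel and put
$$\mathcal P\phi(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)\phi(s,y)\,dy\,ds .$$
The noise $\xi$ is centered Gaussian, white in time, and has a translation invariant spatial covariance $\Gamma$. We write $Z=\mathcal P\xi$. A *solution* of (1.2) is a continuous field with
$$u^\varepsilon=\varepsilon Z+\mathcal Pf(u^\varepsilon),$$
adapted to a filtration $(\mathcal F_t)$ whose past is independent of the future increments of $\xi$.

**Assumption A** (unbalanced drift).

- **(A1)** $f(0)=0$, $f>0$ on $(0,\infty)$, and $|f(u)-f(v)|\le C_0|u-v|^\alpha$ for some $\alpha\in(0,1)$.
- **(A2)** There are $A>B\ge0$ and $u_0>0$ such that $f(u)\ge Au^\alpha$ and $f(-u)\ge-Bu^\alpha$ for $u\in[0,u_0]$.
- **(A3)** There is $\beta\in(0,2)$ such that, for $t\in(0,2]$,
$$(p_t*\Gamma)(0)\ge c_0t^{-\beta/2},\qquad |(p_t*\Gamma)(x)|\le C_0(\sqrt t+|x|)^{-\beta}.$$

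**Assumption B** (balanced drift). $d=1$, $\xi$ is space-time white noise, and $f(u)=\operatorname{sgn}(u)|u|^\alpha$ with $\alpha\in(0,1)$.

### 2.2. Examples

Condition (A3) holds for white noise on the circle, with $\beta=1$. It holds in every dimension for Riesz-type covariances $\Gamma(x)\asymp|x|^{-\beta}$ with $\beta<\min(2,d)$. It implies that $Z$ is Hölder continuous and that
$$\operatorname{Var}Z(t,x)\asymp t^{2H}\quad (t\le1),\qquad H:=\tfrac12-\tfrac\beta4 .$$
Some condition of this kind is needed. If the noise is constant in space, the scalar diffusion solves (1.2), and the mixture of [4] reappears.

Conditions (A1) and (A2) cover (1.1) with $A>B$, as well as $u_+^\alpha$ and $|u|^\alpha$. They do not require $f$ to be monotone or homogeneous. The case $A<B$ of (1.1) follows by changing $u$ into $-u$, and the case $A=B$ reduces to Assumption B by scaling.

### 2.3. Statements

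Under either assumption, the laws of $u^\varepsilon$ are tight for locally uniform convergence. Indeed, $u^\varepsilon$ is bounded in terms of $\varepsilon\sup|Z|$, and $\mathcal P$ maps bounded sets to equicontinuous sets. Every limit point is carried by classical solutions of the equation with $\varepsilon=0$.

**Theorem 2.1.** *Under Assumption A, define $\varphi$ by $\int_0^{\varphi(t)}du/f(u)=t$. For any family of solutions of (1.2) and any $T>0$,*
$$\sup_{t\le T,\;x\in\mathbb T^d}|u^\varepsilon(t,x)-\varphi(t)|\longrightarrow0\quad\text{in probability as }\varepsilon\searrow0 .$$

**Theorem 2.2.** *Under Assumption B, there are $c,C,t_\star>0$, depending only on $\alpha$, such that every limit point $u$ in law of $u^\varepsilon$ has the following properties.*

*(i) For $t\le t_\star$ and any closed arc $I\subset\mathbb T$,*
$$\mathbb P\Big(\max_Iu(t,\cdot)\ge ct^\gamma\ \text{ and }\ \min_Iu(t,\cdot)\le-ct^\gamma\Big)\ge1-Ce^{-c|I|/\sqrt t}.$$

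*(ii) Let $\mathcal N_t$ be the largest $m$ for which there are $0\le x_1<\dots<x_m\le1$ with $(-1)^iu(t,x_i)\ge ct^\gamma$ for all $i$. Almost surely, for all small $t>0$,*
$$ct^{-1/2}\le\mathcal N_t\le Ct^{-1/2}.$$

*(iii) For $t\le t_\star$, $x\ne y$ and $a,a'\in\mathbb R$,*
$$\big|\operatorname{Cov}\big(\mathbf 1_{\{u(t,x)\ge a\}},\mathbf 1_{\{u(t,y)\ge a'\}}\big)\big|\le C\big(\sqrt t/|x-y|\big)^c .$$

*(iv) The law of $u$ has no atom. It gives no mass to the solutions that are constant in space, and in particular none to the extremal solutions.*

Theorem 2.1 is a strong form of the principle of steepest directions in [10]. For (1.1) with $A>B$, the positive constant is the global maximizer of $\int F(u)$ on the unit sphere of $L^2$, and it receives all the mass. By contrast, $n$ uncoupled copies of the scalar equation charge all $2^n$ sign patterns.

In Theorem 2.2, the solution still leaves zero immediately and at the fastest possible order, since every solution satisfies $|u|\le Ct^\gamma$. But the limit keeps infinitely many random degrees of freedom. We do not prove that the limit point is unique in the balanced case. That question remains open, as does the balanced case for $d\ge2$.

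**Notation.** The constants $c,C$ may change from line to line and depend only on the data in the assumptions. We write $\mathcal H=\partial_t-\Delta$. Differential inequalities between continuous functions are meant in the sense of distributions, for which the usual comparison principles hold.

### 2.4. Monotonicity in the noise

**Lemma 2.3.** *Let $g$ be a positive multiple of $\operatorname{sgn}(u)|u|^\alpha$, and let $Y$ be bounded and measurable on $[0,T]\times\mathbb T^d$. The equation $v=Y+\mathcal Pg(v)$ has a bounded solution $S(Y)$ that lies below every bounded $v$ with $v\ge Y+\mathcal Pg(v)$. Moreover:*

*(a) $S(Y+b)\ge S(Y)+b$ for every bounded measurable $b\ge0$;*

*(b) if $v,v'$ are bounded solutions with data $Y,Y'$ and $\inf(Y-Y')>0$, then $v>v'$.*

*Proof.* For large $K$, the constants $-K$ and $K$ are a subsolution and a supersolution, and all bounded supersolutions exceed $-K$. The Picard iterates started from $-K$ increase to $S(Y)$. Hence $S$ is nondecreasing, and $S(Y+b)-b=Y+\mathcal Pg(S(Y+b))\ge S(Y)$.

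For (b), the function $\mathcal P(g(v)-g(v'))$ is continuous and vanishes at time $0$. Until its minimum reaches $-\inf(Y-Y')$, we have $v>v'$, so the function is nonnegative. That level is therefore never reached. ∎

Under Assumption B, $S(\varepsilon Z)$ and $-S(-\varepsilon Z)$ are the smallest and largest solutions, and both are adapted. They have the same law by Girsanov's theorem, so they coincide almost surely (compare [18]). The solution is thus unique and nondecreasing in $Z$. Its law is invariant under translations and under $u\mapsto-u$.

## 3. Turning the imbalance into a shift

Assumption A holds in this section and the next, and we write $u=u^\varepsilon$. The imbalance adds a term of order $|u|^\alpha$ to an odd drift. This term vanishes with $u$, so we first show that its cumulative effect is felt everywhere.

Let $\theta\in(0,1]$ be a constant, to be fixed in Proposition 3.2. Define $n,\tau,r$ by
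$$n=\big\lceil(\log\tfrac1\varepsilon)^{1+\beta/2}\big\rceil,\qquad r=\varepsilon(\tau/n)^H,\qquad\tau=\theta r^{1-\alpha}.\tag{3.1}$$
These relations determine $\tau$, and $\log(1/\tau)\asymp\log(1/\varepsilon)$.

### 3.1. The solution is nowhere small for long

**Lemma 3.1.** *There is $c_1>0$, independent of $\theta$, such that with probability tending to $1$,*
$$\mathcal P(|u|^\alpha)(t,x)\ge c_1r^\alpha t\qquad\text{for all }t\in[\tau,1],\ x\in\mathbb T^d .$$

*Proof. First step.* Let $s_j=j\tau/n$. Denote by $\mathbb P_j,\mathbb E_j$ a regular conditional probability and expectation given $\mathcal F_{s_j}$. Put
$$m=\sup\big\{\mathbb E_j|u(s,y)-\mathbb E_ju(s,y)|:\ s\in[s_j,s_{j+1}],\ y\in\mathbb T^d\big\}<\infty .$$
By (A1) and Jensen's inequality, $\mathbb E_j|f(u)-\mathbb E_jf(u)|\le2C_0m^\alpha$ on this time interval. The equation then gives $m\le Cr+C(\tau/n)m^\alpha$. Since $\tau\le r^{1-\alpha}$, we get $m\le Cr$.

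Let $s$ be in the second half of $[s_j,s_{j+1}]$. Under $\mathbb P_j$, the variable $u(s,y)$ is the sum of a constant, a Gaussian variable with standard deviation at least $cr$, and a remainder. The mean modulus of the remainder is at most $C(\tau/n)r^\alpha\le Cr/n$. Hence, for a constant $c'>0$ and all small $\varepsilon$,
$$\mathbb P_j\big(|u(s,y)|\ge c'r\big)\ge\tfrac12 .$$

*Second step.* Fix $(t,x)$ with $t\ge\tau$, and let $J=\lfloor tn/\tau\rfloor\ge n$. For $0\le j<J$, set
$$X_j=\frac n\tau\int_{s_j}^{s_{j+1}}\!\!\int p_{t-s}(x-y)\mathbf 1_{\{|u(s,y)|\ge c'r\}}\,dy\,ds\in[0,1].$$
Then $X_j$ is $\mathcal F_{s_{j+1}}$-measurable and $\mathbb E_jX_j\ge1/4$. By Azuma's inequality, $\sum X_j\ge J/8$ outside an event of probability $e^{-cn}$. In that case $\mathcal P\mathbf 1_{\{|u|\ge c'r\}}(t,x)\ge t/16$.

The left-hand side is $\frac12$-Hölder in $(t,x)$ with a deterministic constant. A union bound over a grid of mesh $\tau^3$ therefore gives the lower bound $t/20$ everywhere. The cost $C\tau^{-3(d+1)}e^{-cn}$ tends to $0$. ∎

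### 3.2. Comparison with a balanced equation

Fix $T_0\in(0,1]$ with $C_0T_0u_0^\alpha<u_0/2$. With probability tending to $1$, we have $|u|\le u_0$ on $[0,T_0]\times\mathbb T^d$. On that event, (A2) gives
$$f(u)\ge g(u)+\delta|u|^\alpha,\qquad g(u):=\tfrac{A+B}2\operatorname{sgn}(u)|u|^\alpha,\qquad\delta:=\tfrac{A-B}2 .$$
Let $S$ be associated with this $g$ on $[0,T_0]$. Put
$$b=\delta\,\mathcal P(|u|^\alpha),\qquad h=\delta c_1r^\alpha,\qquad w(t)=\tau+t,\qquad v=S\big(\varepsilon Z+\tfrac h8w\big).$$

**Proposition 3.2.** *If $\theta$ is small enough, then with probability tending to $1$ we have $b\ge ht$ and $u\ge v+b/2$ on $[\tau,T_0]\times\mathbb T^d$.*

*Proof.* The first bound is Lemma 3.1. Define $a$ by $(A+B)a^\alpha=h/4$. Then $a$ is a constant multiple of $r$, so we can fix $\theta$ such that $\tau h\le a$.

Let $\tilde u=u+a\mathbf 1_{\{t<\tau\}}$. Since $g(u)\ge g(\tilde u)-\frac h4\mathbf 1_{\{t<\tau\}}$, we have
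$$\tilde u\ge\varepsilon Z+\frac b2+\Big[\frac b2+a\mathbf 1_{\{t<\tau\}}-\frac h4(t\wedge\tau)\Big]+\mathcal Pg(\tilde u).$$
The bracket is at least $3h\tau/4$ for $t<\tau$, and at least $ht/4$ for $t\ge\tau$. In both cases it is at least $hw/8$. By Lemma 2.3, $\tilde u\ge S(\varepsilon Z+\frac h8w+\frac b2)\ge v+\frac b2$. ∎

## 4. Escaping along the maximal solution: proof of Theorem 2.1

### 4.1. A sharp threshold

The field $v$ solves a symmetric equation with a small positive shift. We show that this shift exceeds the width of the critical window. The inequality $H<1/2$ is used here.

**Proposition 4.1.** *For every interval $I\subset[0,T_0]$ and every cube $K\subset\mathbb T^d$, with probability tending to $1$, the set $D=\{v\ge0\}$ fills at least a fraction $2^{-d-1}$ of $I\times K$.*

*Proof. First step.* Write $K=K_0+K_1$, where $K_0$ and $K_1$ are cubes whose side is half that of $K$. For a bounded measurable field $X$, define
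$$\Theta(X)=\inf\big\{\mu\in\mathbb R:\ S(w(X+\mu))\ge0\text{ on at least half of }I\times K_0\big\}.$$
It is finite, by comparison with the zero solution in Lemma 2.3(b). It is nonincreasing in $X$, and $\Theta(X+\mu)=\Theta(X)-\mu$.

Suppose $\mu+\mu'>0$. Since $g$ is odd, Lemma 2.3(b) gives $S(w(X+\mu))+S(w(-X+\mu'))>0$. One of these two fields is therefore nonnegative on half of $I\times K_0$. This proves
$$\Theta(X)+\Theta(-X)\le0 .$$

*Second step.* Take $X=\varepsilon Z/w$, and let $\bar\Theta$ be the average of $\Theta(X(\cdot,\cdot+z))$ over $z\in K_1$. By symmetry and stationarity, $\mathbb E\bar\Theta\le0$.

By (A3), $\operatorname{Var}X\le\sigma^2:=C\varepsilon^2\tau^{2H-2}$. If $|x-x'|\ge\varrho:=\tau^{1/4}$, then
$$|\operatorname{Cov}(X(t,x),X(t',x'))|\le\frac{C\varepsilon^2(t\wedge t')\varrho^{-\beta}}{(\tau+t)(\tau+t')}\le\frac{C\varepsilon^2\varrho^{-\beta}}\tau\le\sigma^2\varrho^\beta ,$$
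if the constant in $\sigma$ is large enough. Lemma A.1, applied to $-\Theta$, and (3.1) give
$$\operatorname{Var}\bar\Theta\le\frac{C\sigma^2}{\log(1/\varepsilon)}\le\frac{Cr^{2\alpha}n^{2H}}{\log(1/\varepsilon)}=o(h^2),$$
because $2H(1+\beta/2)=1-\beta^2/4<1$.

Thus $\bar\Theta<h/8$ with probability tending to $1$. On this event there is $z\in K_1$ with $\Theta(X(\cdot,\cdot+z))<h/8$. Then $v\ge0$ on half of $I\times(K_0+z)$, which is a subset of $I\times K$. ∎

### 4.2. Conclusion

Work on the event of Proposition 3.2. For $t\ge\tau$, the function $b$ is positive, and $u\ge b/2$ on $D$. Hence $\mathcal Hb\ge\delta2^{-\alpha}\mathbf 1_D\,b^\alpha$. By concavity of $b\mapsto b^{1-\alpha}$, we get $\mathcal H(b^{1-\alpha})\ge c\mathbf 1_D$, and so
$$b^{1-\alpha}\ge c\,\mathcal P\mathbf 1_{D\cap\{t\ge\tau\}}.\tag{4.1}$$

Fix $t_1\in(0,T_0)$ and a partition of $[0,T_0]\times\mathbb T^d$ into boxes of small mesh. With probability tending to $1$, the conclusion of Proposition 4.1 holds in every box. The kernel $p_{t-s}(x-y)$ is uniformly continuous on $\{t\ge t_1,\ t/4\le s\le t/2\}$. If the mesh is small enough, it follows that $\mathcal P\mathbf 1_{D\cap\{t\ge\tau\}}\ge2^{-d-4}t$ for $t\ge t_1$.

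By (4.1), every closed box contained in $\{t\ge t_1\}$ then has a point at which $u\ge b/2\ge ct^\gamma$. The constant $c$ depends neither on $t_1$ nor on the mesh. This property is closed under uniform convergence. Letting the mesh and then $t_1$ tend to $0$, we find that any limit point $u^0$ satisfies $u^0\ge ct^\gamma$ on $(0,T_0]\times\mathbb T^d$, almost surely.

The spatial minimum $\underline m$ and maximum $\overline m$ of $u^0$ satisfy $\underline m'\ge f(\underline m)$ and $\overline m'\le f(\overline m)$ almost everywhere. Both are therefore positive for all $t>0$. Dividing by $f$ and integrating from $0$ gives $\overline m\le\varphi\le\underline m$. Hence $u^0=\varphi$, and Theorem 2.1 is proved. ∎

## 5. The balanced drift: certificates and sprinkling

From now on Assumption B holds. Let $t_\varepsilon=\varepsilon^{1/(\gamma-1/4)}$ and $L=t_\varepsilon^{-1/2}$. The field $U(t,x)=t_\varepsilon^{-\gamma}u^\varepsilon(t_\varepsilon t,x/L)$ solves
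$$\mathcal HU=f(U)+\xi,\qquad U(0)=0,$$
on $\mathbb R/L\mathbb Z$, where $\xi$ now denotes a standard white noise on that circle. We regard all fields as $L$-periodic on $\mathbb R$, and we keep the notation $Z=\mathcal P\xi$.

A large constant $R=R(\alpha)$ will be fixed in Proposition 7.2. Until then, statements hold for $R$ large enough, and **the constants $c,C$ depend neither on $R$ nor on $L$**.

### 5.1. A priori bounds

For $2\le\ell\le L/4$, let
$$\Omega_\ell=\big\{|Z(r,x)|\le(r\vee\ell^{1/6})^{1/2}(1+|x|/\ell)\ \text{ for all }r\le\ell^2,\ x\in\mathbb R\big\}.$$

**Lemma 5.1.** *We have $\mathbb P(\Omega_\ell^c)\le C/\ell$. There is $M=M(\alpha)$ such that, on $\Omega_\ell$, for $\ell^{1/6}\le s\le\ell^2$, $r,r'\le s$ and $|x|\le4\ell$, the fields $U$ and $V=U-Z$ satisfy*
$$|U|,|V|\le Ms^\gamma,\qquad|V_x|\le Ms^{\gamma-1/2},\qquad|V(r,x)-V(r',x)|\le Ms^{\gamma-1/2}|r-r'|^{1/2}.$$

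*Proof.* The supremum of $|Z|$ on a unit square at time $r\le L^2$ is sub-Gaussian, with variance parameter $C\sqrt{1+r}$. Summing over squares gives $\mathbb P(\Omega_\ell^c)\le C\ell^3e^{-c\ell^{1/12}}$.

Let $W(x)=1+|x|/\ell$. Then $p_r*W\le CW$ for $r\le\ell^2$. So $m=\sup_{r\le s,\,x}|U|/W$ satisfies $m\le s^{1/2}+Csm^\alpha$, whence $m\le Cs^\gamma$. Thus $|f(U)|\le Cs^{\gamma-1}W$. The bounds on $V=\mathcal Pf(U)$ follow from the standard heat kernel estimates. ∎

### 5.2. Certificates

We need events that depend on the noise in a box only, and that force the solution to be positive whatever happens outside the box.

Fix a horizon $t$. A continuous function $v$ on a rectangle $[s,t]\times[-a,a]$ is *admissible* if
$$v\ge-Mt^\gamma\qquad\text{and}\qquad\mathcal Hv\ge f(v)+\xi .$$
Let $E$ be a closed increasing subset of $C([-\sqrt t,\sqrt t])$, and let $\sqrt t\le\ell\le L/4$. The *certificate* $G(t,\ell,E)$ is the set of noises for which every admissible $v$ on $[0,t]\times[-\ell,\ell]$ with $v(0)\ge0$ satisfies $v(t)\in E$.

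This event depends only on the noise in that rectangle. It is increasing for the order in which $\xi'\ge\xi$ means that $\xi'-\xi$ is a nonnegative distribution. Its complement is analytic, so it is universally measurable. When the bound $U\ge-Mt^\gamma$ holds on the rectangle, the certificate implies $U(t)\in E$.

Let $E_t=\{\phi:\ \phi\ge t^\gamma/R\text{ on }[0,\sqrt t/R]\}$. Our goal is to prove
$$\mathbb P\big(G(t,R\sqrt t,E_t)\big)\ge1/R\tag{$\mathbf C_t$}$$
for all $t\in[R,(L/4R)^2]$, by induction on the scale. We call a pair $(s,N)$ *valid* if, with $\ell=N\sqrt s$,
$$N\ge R,\qquad\ell\le L/4,\qquad s\ge\ell^{1/6},\qquad(\mathbf C_{s'})\text{ holds for all }s'\in[R,s/2].$$

### 5.3. Raising the solution without changing its law

The next lemma raises the solution at time $s$ by a relative amount that is polynomial in $1/N$ and independent of $s$. A Cameron–Martin shift alone would lose a power of $s$.

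**Lemma 5.2.** *Let $(s,N)$ be valid and let $q=32\gamma+3$. The white noise $\xi$ can be coupled with a noise $\xi'\ge\xi$ that equals $\xi$ after time $s/4$. The law of $\xi'$ is absolutely continuous with respect to that of $\xi$, and at total variation distance at most $C/N$ from it. The corresponding solutions satisfy $U'\ge U$ and, with probability at least $1-C/N$,*
$$U'-U\ge N^{-q}s^\gamma\quad\text{on }[s/2,s]\times[-\ell,\ell].$$

*Proof.* Whenever $\xi'\ge\xi$, Section 2.4 gives $U'\ge U$, and then $\mathcal H(U'-U)\ge\xi'-\xi\ge0$.

*First case: $s<N^{32}$.* Add to $\xi$ the constant $h=(N\sqrt{s\ell})^{-1}$ on $[0,s/4]\times[-2\ell,2\ell]$. This shift has $L^2$ norm $1/N$, which bounds the total variation distance. On the required rectangle, $U'-U\ge chs\ge N^{-q}s^\gamma$.

*Second case: $s\ge N^{32}$.* Put $s'=sN^{-16}$. Then $s'\ge R$ and $s'\ge\sqrt s\ge\ell^{1/2}$. Let $G=G(s',R\sqrt{s'},E_{s'})$ and $G^-=\{\xi:-\xi\in G\}$. Both events have the same probability $\pi\ge1/R$.

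Increasing events of white noise are positively correlated. Indeed, their conditional probabilities given the averages of $\xi$ on a dyadic partition are increasing functions of independent variables, so Harris's inequality and martingale convergence apply. Hence $\mathbb P(\cdot\,|G)$ stochastically dominates $\mathbb P(\cdot\,|G^-)$.

On a Polish space with a closed partial order, stochastic domination is realized by an ordered coupling [19]. We apply this to the noise in the box, extended by zero and viewed as an element of $H^{-2}$.

Cover $[-\ell,\ell]$ by at most $2N^9/R$ adjacent intervals $J_i\subset[-2\ell,2\ell]$ of length $2R\sqrt{s'}$. Mark each box $[0,s']\times J_i$ independently with probability $\vartheta=N^{-6}\le\pi$. Translating $G$ and $G^-$ to each box, define the two noises as follows.

- In a marked box, draw $\xi\le\xi'$ with laws $\mathbb P(\cdot\,|G^-)$ and $\mathbb P(\cdot\,|G)$.
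- In an unmarked box, draw $\xi=\xi'$ with law $(\mathbb P-\vartheta\,\mathbb P(\cdot\,|G^-))/(1-\vartheta)$.
- Outside the boxes, let $\xi=\xi'$ be an independent white noise.

Then $\xi$ is a white noise. In each box, the law of $\xi'$ has density $1+\vartheta(\mathbf 1_G-\mathbf 1_{G^-})/\pi$, whose second moment is at most $1+2RN^{-12}$. The full density has second moment at most $\exp(4N^{-3})$. This gives the total variation bound.

Each subinterval of $[-\ell,\ell]$ of length $\sqrt s$ contains at least $N^7/4$ of the $J_i$. Outside an event of probability $CNe^{-N/4}+C/N$, every point of $[-\ell,\ell]$ is therefore within distance $\sqrt s$ of a marked $J_i$, and $\Omega_\ell$ holds for both noises.

In a marked box, Lemma 5.1 shows that $U'$ is admissible for $\xi'$ and that $-U$ is admissible for $-\xi$. Hence $(U'-U)(s')\ge s'^\gamma/R$ on an interval of length $\sqrt{s'}/R$. The Gaussian lower bound for the heat kernel now gives, on $[s/2,s]\times[-\ell,\ell]$,
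$$U'-U\ge cs^{-1/2}s'^{\gamma+1/2}R^{-2}\ge cN^{-16\gamma-10}s^\gamma\ge N^{-q}s^\gamma .\qquad∎$$

## 6. Building barriers

Since $f'(0)=\infty$, a perturbation can travel very fast through a region where the solution is small. We show that there are enough places where the solution is not small to prevent this.

For a valid pair $(s,N)$, we use the rescaled fields
$$u(r,x)=s^{-\gamma}U(sr,\sqrt s\,x),\qquad z(r,x)=s^{-\gamma}Z(sr,\sqrt s\,x).$$
On $\Omega_\ell$ and on $[\frac12,2]\times[-4N,4N]$, we have $|z|\le Cs^{-1/2}\le CN^{-1/12}$. By Lemma 5.1, $u-z$ and its space derivative are bounded there by a constant $M_0=M_0(\alpha)$, and
$$|u(r,x)-u(r',x')|\le C\big(|x-x'|+|r-r'|^{1/2}+N^{-1/12}\big).\tag{6.1}$$

For $\Lambda\ge1$, let $\chi_\Lambda(x)=\frac2\Lambda\sin^2(\pi x/\Lambda)$ on $[0,\Lambda]$. This is a probability density, and $\int(\chi_\Lambda')^2/\chi_\Lambda=4\pi^2/\Lambda^2$.

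### 6.1. Small values are rare

**Lemma 6.1.** *If $(s,N)$ is valid and $\eta\in(0,1)$, then*
$$\int_{3/4}^1\mathbb P\big(|u(r,0)|\le\eta\big)\,dr\le C\eta^{1-\alpha}\log N+C/N .$$

*Proof.* Let $u'$ be the rescaled solution given by Lemma 5.2, and let $w=u'-u$. With probability at least $1-C/N$, we have $N^{-q}\le w\le2M$ on $[\frac34,1]\times[0,1]$. The two noises agree there, so
$$\mathcal H\log w\ge\frac{f(u')-f(u)}w\ge\alpha\eta^{\alpha-1}\mathbf 1_{\{|u|\le\eta,\,|u'|\le\eta\}} .$$
Multiplying by $\chi_1$ and integrating by parts gives
$$\int_{3/4}^1\!\int\chi_1\mathbf 1_{\{|u|\le\eta,\,|u'|\le\eta\}}\le C\eta^{1-\alpha}\log N .$$
Since $u'\ge u$, at each point we also have
$$\mathbb P(|u|\le\eta<u')\le\mathbb P(u\le\eta)-\mathbb P(u'\le\eta)\le C/N .$$
Take expectations and use the stationarity of $u$ in space. ∎

### 6.2. The solution does not die out

Lemma 6.1 controls most times, whereas we need barriers at all times. The following deterministic lemma fills the gap. Write $\langle\phi\rangle=\int\chi_\Lambda\phi$.

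**Lemma 6.2.** *There are $a_0>0$ and $\nu_0\ge1$, depending only on $\alpha$ and $M_0$, with the following property. Let $a\le a_0$ and $\Lambda\ge a^{-\nu_0}$. Let $v\in C^{1,2}([\frac12,2]\times[0,\Lambda])$ satisfy*
$$|v|,|v_x|\le M_0,\qquad|\mathcal Hv-f(v)|\le1/\Lambda .$$
*If $\langle v^2\rangle(r_0)\ge a$ for some $r_0\in[\frac34,1]$, then $\max_x|v(r,x)|\ge a^{\nu_0}$ for all $r\in[1,2]$.*

*Proof. First step.* Set
$$y=\langle v^2\rangle,\quad\Phi=\frac{\langle|v|^{1+\alpha}\rangle}{1+\alpha},\quad e=\tfrac12\langle v_x^2\rangle-\Phi,\quad Q=\frac ey,\quad m=\frac{(1-\alpha)\Phi}{2y}.$$
Since $|v|\le M_0$, we have $m\ge c_2$ for a constant $c_2>0$. Integration by parts gives
$$y'=-4e-2(1-\alpha)\Phi+O(1/\Lambda),\qquad e'=-\langle v_r^2\rangle+O\big(\langle v_r^2\rangle^{1/2}/\Lambda\big).$$
In particular, $|y'|\le C$ and $e'\le-(1-1/\Lambda)\langle v_r^2\rangle+C/\Lambda\le C/\Lambda$. By the Cauchy–Schwarz inequality, $\langle v_r^2\rangle\ge y'^2/(4y)$. Therefore
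$$\frac{y'}y=-4Q-4m+O\Big(\frac1{\Lambda y}\Big),\qquad Q'\le-\frac{y'}y\Big(\frac{y'}{4y}+Q\Big)+\frac C{\Lambda y^2}\le m\frac{y'}y+\frac C{\Lambda y^2}.$$
Since $\Lambda$ is large, at all times when $y\ge\Lambda^{-1/3}$ and $Q\ge-c_2/2$ we obtain
$$\frac{y'}y\le-4Q-3c_2\le-c_2,\qquad Q'\le\frac{c_2}2\,\frac{y'}y<0 .\tag{6.2}$$

*Second step.* Let $a_1=\exp(-1)\,a\,(a/M_0^2)^{2/c_2}$. For $\nu_0$ large and $a_0$ small, $\Lambda^{-1/3}<a_1\le a$.

Suppose $Q(r_0)>0$. By (6.2), both $y$ and $Q$ increase as time runs backward from $r_0$, so (6.2) holds on all of $[\frac12,r_0]$. Then $M_0^2\ge y(\frac12)\ge a\exp(Q(r_0))$. In every case, therefore, $Q(r_0)\le\log(M_0^2/a)$.

Let $r_1$ be the first time in $[r_0,2]$ at which $Q\le-c_2/2$, with $r_1=2$ if there is none. If $r_1>r_0$, integrate the second inequality in (6.2) from $r_0$. As long as $r\le r_1$ and $y\ge\Lambda^{-1/3}$, this gives
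$$\frac{c_2}2\log\frac{y(r)}{y(r_0)}\ge-\frac{c_2}2-\log\frac{M_0^2}a,$$
and so $y(r)\ge a_1$. Hence $y\ge a_1$ on all of $[r_0,r_1]$.

For $r>r_1$, we have $\Phi(r)\ge-e(r)\ge-e(r_1)-C/\Lambda\ge c_2a_1/4$. On both intervals, $\max|v|$ is bounded below by a fixed power of $a$. ∎

Put $\nu=4\nu_0$ and $\kappa=\alpha/(100\nu)$. Given $\eta$, call an interval $J\subset[-N,N]$ of length $\eta^{-\nu}$ *good* if $\max_J|u(r,\cdot)|\ge\eta^\nu$ for every $r\in[1,2]$.

**Proposition 6.3.** *There is $\eta_0(\alpha)>0$ such that, for valid $(s,N)$, for $N^{-\kappa}\le\eta\le\eta_0$, and for each such interval $J$,*
$$\mathbb P\big(\Omega_\ell\cap\{J\text{ is not good}\}\big)\le C\eta^{1-\alpha}\log N+C/N .$$

*Proof.* Take $\Lambda=\eta^{-\nu}$, $a=\eta^2/8$ and $v=u-z$, with the weight $\chi_\Lambda$ translated to $J$. The function $v=\mathcal Pf(u)$ is $C^{1,2}$, because $f(u)$ is Hölder continuous. On $\Omega_\ell$,
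$$|\mathcal Hv-f(v)|\le2|z|^\alpha\le CN^{-\alpha/12}\le1/\Lambda .$$
If $\langle v^2\rangle(r_0)\ge a$ for some $r_0\in[\frac34,1]$, Lemma 6.2 gives $\max_J|u|\ge a^{\nu_0}-\max|z|\ge\eta^\nu$ at all times in $[1,2]$. So $J$ is good.

Otherwise, Chebyshev's inequality and $|z|\le\eta/2$ give $\langle\mathbf 1_{\{|u|\le\eta\}}\rangle\ge1/2$ at all times in $[\frac34,1]$. Markov's inequality and Lemma 6.1 bound the probability of this event. ∎

### 6.3. Screening the boundary

Let $\kappa'=\kappa(1-\alpha)/2$.

**Proposition 6.4.** *Let $(s,N)$ be valid and let $\ell N^{-1/2}\le a\le\ell$. With probability at least $1-CN^{-\kappa'}$, every continuous $v$ on $[s,2s]\times[-a,a]$ with*
$$v\ge-M\ell^{2\gamma},\qquad\mathcal Hv\ge f(v)+\xi,\qquad v(s)\ge U(s)+N^{-q}s^\gamma$$
*satisfies $v(2s,x)\ge U(2s,x)$ for $|x|\le a-\ell N^{-1/2}$.*

*Proof. First step.* We work in the rescaled variables. Take $\eta=N^{-\kappa}$, and put
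$$\omega=\eta^\nu=N^{-\alpha/100},\qquad n=\lceil\omega^{-5}\rceil,\qquad\lambda=\omega^2 .$$
Within distance $N^{1/2}$ of each end of the rescaled interval, place $2n$ intervals of length $1/\omega$. Separate them from each other and from the end by gaps of length $1$. By Proposition 6.3 and Markov's inequality, with probability at least $1-CN^{-\kappa'}$, the event $\Omega_\ell$ holds and at least $n$ intervals are good on each side. We work on this event.

Let $r_j=1+j/n$ for $0\le j\le n$. For $j<n$, take the $(j+1)$-th good interval on each side, counted from the outside. In these two intervals choose points $x_j^-<x_j^+$ with $|u(r_j,x_j^\pm)|\ge\omega$. By (6.1),
$$|u|\ge\omega/2\quad\text{on }B_j^\pm=[r_j,r_{j+1}]\times[x_j^\pm-\lambda,x_j^\pm+\lambda].$$

*Second step.* Let $w$ be the rescaled difference $v-U$. It satisfies
$$\mathcal Hw\ge f(u+w)-f(u),\qquad w\ge-CN^{2\gamma},\qquad w(1)\ge\rho:=N^{-q}.$$
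Put $\rho_j=\rho(1-\frac j{2n})$. We prove by induction that $w\ge\rho_{j+1}$ on $[r_j,r_{j+1}]\times[x_j^-,x_j^+]$. The initial condition, or the previous step, gives $w(r_j)\ge\rho_j$ on $[x_j^--\lambda,x_j^++\lambda]$.

For $u\neq0$ and all $w$, one has $|f(u+w)-f(u)|\le2|u|^{\alpha-1}|w|$. In $B_j^\pm$, the function $\zeta=\rho_j-w$ therefore satisfies $\mathcal H\zeta\le(4/\omega)\zeta_+$. It is nonpositive at time $r_j$ and at most $CN^{2\gamma}$ on the lateral sides. Compare it with
$$CN^{2\gamma}\exp\big((4/\omega+k^2)(r-r_j)\big)\frac{\cosh(k(x-x_j^\pm))}{\cosh(k\lambda)},\qquad k=\lambda n/2 .$$
On the line $x=x_j^\pm$ this gives
$$\zeta\le CN^{2\gamma}e^{-\lambda^2n/4}\le CN^{2\gamma}e^{-1/(4\omega)}\le\frac\rho{2n}.$$

So $w\ge\rho_{j+1}>0$ on the parabolic boundary of $[r_j,r_{j+1}]\times[x_j^-,x_j^+]$. Wherever $w>0$ we have $\mathcal Hw\ge0$, so the bound extends to the whole rectangle. The case $j=n-1$ is the claim. ∎

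## 7. Escaping through a cascade of interfaces: proof of Theorem 2.2

### 7.1. The solution depends only on the nearby noise

**Proposition 7.1.** *Let $R\le N\le t$ and $\ell=N\sqrt t\le L/4$. Assume $(\mathbf C_{s'})$ for all $s'\in[R,t/2]$. For every closed increasing set $E$,*
$$\mathbb P\big(G(t,\ell,E)\big)\ge\mathbb P\big(U(t)\in E\big)-CN^{-\kappa'} .$$

*Proof. First step.* Let $s_k=2^{-k}t$ and $N_k=2^{k/2}N$, so that $N_k\sqrt{s_k}=\ell$. Let $K$ be the last index with $s_K\ge\ell^{1/6}$. The pairs $(s_k,N_k)$ with $k\le K$ are valid. Define
$$a_0=\ell/4,\qquad a_k=a_{k-1}+\ell N_k^{-1/2}.$$
For $R$ large, $a_K\le\ell/2$.

For a continuous function $\phi$, let $\mathcal A_k(\phi)$ be the event that every admissible $v$ on $[s_k,t]\times[-a_k,a_k]$ with $v(s_k)\ge\phi$ satisfies $v(t)\in E$. It increases with $\phi$ and involves only the noise after time $s_k$. Also $\mathcal A_0(U(t))\supset\{U(t)\in E\}$.

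On the event of Proposition 6.4, $\mathcal A_{k-1}(U(s_{k-1}))$ implies $\mathcal A_k(U(s_k)+N_k^{-q}s_k^\gamma)$. Now use the coupling of Lemma 5.2. Outside an event of probability $C/N_k$, the latter event implies $\mathcal A_k(U'(s_k))$. This is the event $\mathcal A_k(U(s_k))$ for the noise $\xi'$, whose law is within $C/N_k$ of that of $\xi$. Hence
$$\mathbb P\big(\mathcal A_{k-1}(U(s_{k-1}))\big)\le\mathbb P\big(\mathcal A_k(U(s_k))\big)+CN_k^{-\kappa'} .$$
Summing over $k$, and writing $\sigma=s_K<2\ell^{1/6}$, we obtain
$$\mathbb P(U(t)\in E)\le\mathbb P\big(\mathcal A_K(U(\sigma))\big)+CN^{-\kappa'} .$$

*Second step.* It remains to cross the initial layer $[0,\sigma]$. Put $h=\ell^{-2/3}$ and $\xi'=\xi+h\mathbf 1_{[0,\sigma]\times[-\ell,\ell]}$. The shift has $L^2$ norm at most $2\ell^{-1/12}$, and $\kappa'\le1/12$. It is thus enough to show that $\xi'\in G(t,\ell,E)$ on $\Omega_\ell\cap\mathcal A_K(U(\sigma))$.

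Let $v$ be admissible for $\xi'$ on $[0,t]\times[-\ell,\ell]$, with $v(0)\ge0$. For $r\le\sigma$, the function $y=U-v+hr$ satisfies
$$\mathcal Hy\le f(U)-f(v)\le2(y-hr)_+^\alpha\le2(hr)^{\alpha-1}y_+ .$$
Moreover $y(0)\le0$ and $y\le C\ell^{2\gamma}$. By comparison,
$$y(\sigma,x)\le C\ell^{2\gamma}\exp\Big(\sigma+\frac2\alpha h^{\alpha-1}\sigma^\alpha\Big)\frac{\cosh x}{\cosh\ell}.$$
The exponent is at most $C\ell^{5/6}$. For $|x|\le\ell/2$, the right-hand side is therefore at most $C\ell^{2\gamma}e^{-\ell/4}\le h\sigma$.

So $v(\sigma)\ge U(\sigma)$ on $[-a_K,a_K]$. The two noises agree after time $\sigma$, and $\mathcal A_K(U(\sigma))$ gives $v(t)\in E$. ∎

### 7.2. Closing the induction

**Proposition 7.2.** *There is $R=R(\alpha)$ such that $(\mathbf C_t)$ holds for all $t\in[R,(L/4R)^2]$.*

*Proof.* We argue by induction on the dyadic interval $[2^jR,2^{j+1}R)$ containing $t$. We may assume $(\mathbf C_{s'})$ for $s'\in[R,t/2]$, a condition that is empty when $j=0$. Then $(t,R)$ is valid.

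Apply Proposition 6.3 with $\eta=(\log R)^{-2\gamma}$, for which $\eta^{1-\alpha}\log R=1/\log R$. With probability at least $1/2$, (6.1) holds and $|u(1,x)|\ge\eta^\nu$ at some $x\in[0,\eta^{-\nu}]$.

Let $\lambda=\eta^{2\nu}$. By (6.1), $u(1,\cdot)$ then has a constant sign and modulus at least $\eta^\nu/2$ on one of the intervals $[i\lambda,(i+1)\lambda]$ with $0\le i\le\eta^{-3\nu}$. For $R$ large, both $\lambda$ and $\eta^\nu/2$ exceed $1/R$. By stationarity and symmetry,
$$\mathbb P(U(t)\in E_t)\ge\eta^{3\nu}/8 .$$
Proposition 7.1, with $N=R$, yields
$$\mathbb P\big(G(t,R\sqrt t,E_t)\big)\ge\tfrac18(\log R)^{-6\gamma\nu}-CR^{-\kappa'} .$$
The constant $C$ does not depend on $R$. The right-hand side therefore exceeds $1/R$ when $R$ is large, uniformly in $t$ and $L$. ∎

### 7.3. Conclusion

Fix $R$ as above, and let the constants depend on it from now on. Put $t_\star=(4R)^{-2}$. Let $u$ be a limit point of $u^\varepsilon$, and fix $t\le t_\star$. For small $\varepsilon$, the microscopic time $T=tL^2$ lies in the range of Proposition 7.2. By Lemma 5.1 with $\ell=L/4$, the bound $|U|\le MT^\gamma$ holds on the whole circle up to time $T$, with probability tending to $1$.

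*Proof of (i).* An arc $I$ contains $\lfloor|I|/(2R\sqrt t)\rfloor$ arcs of length $2R\sqrt t$ with disjoint interiors. The corresponding translates of $G=G(T,R\sqrt T,E_T)$ are independent, and each has probability at least $1/R$. If one of them occurs together with the bound on $U$, then $\max_Iu^\varepsilon(t,\cdot)\ge t^\gamma/R$. This event is closed, so the resulting lower bound on its probability passes to $u$. The minimum is treated by symmetry.

*Proof of (ii).* Take $I=[0,1]$ and group the arcs into consecutive pairs. Independently for each pair, with probability at least $R^{-2}$, the first arc carries $G^-$ and the second carries $G$. Apply a binomial estimate and pass to the limit. With probability at least $1-Ce^{-c/\sqrt t}$, there are $ct^{-1/2}$ ordered points with $(-1)^iu(t,x_i)\ge t^\gamma/R$.

By the Borel–Cantelli lemma, this holds almost surely for $t=1/m$ and all large integers $m$. As in Lemma 5.1, every solution of the noiseless equation satisfies, for $t'\le t$,
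$$|u(t,x)-u(t',x)|\le Ct^{\gamma-1/2}|t-t'|^{1/2},\qquad|u_x(t,x)|\le Ct^{\gamma-1/2}.$$
The first estimate extends the lower bound on $\mathcal N_t$ to all small $t$, after decreasing $c$. The second shows that consecutive points $x_i$ are at distance at least of order $\sqrt t$, which gives the upper bound.

*Proof of (iii).* We may assume that $N=|x-y|/(2\sqrt t)\ge R$. Let $\ell=N\sqrt T\le L/4$ and $E=\{\phi:\phi(0)\ge at_\varepsilon^{-\gamma}\}$. For small $\varepsilon$, Proposition 7.1 applies at time $T$. On $\Omega_\ell$, the certificate $G(T,\ell,E)$ implies $U(T)\in E$. The symmetric difference of these two events thus has probability at most $CN^{-\kappa'}+o(1)$.

Translate this statement to $x$, and the analogous one with $a'$ to $y$. The two certificates depend on disjoint boxes and are independent. The covariance for $u^\varepsilon$ is therefore at most $CN^{-\kappa'}+o(1)$ in modulus. This passes to the limit when $a$ and $a'$ are not atoms of $u(t,0)$, and then to all $a,a'$ by monotone approximation.

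*Proof of (iv).* By (ii), $u$ is almost surely not constant in space. Its law is translation invariant, so all translates of an atom would be atoms of the same mass. They would then form a finite connected set, that is, a single point, and the atom would be constant in space. This is impossible. ∎

## Appendix

The following lemma adapts Chatterjee's argument for Gaussian maxima [7]; see also [22].

**Lemma A.1.** *Let $X$ be a continuous centered Gaussian field on $[0,T]\times\mathbb T^d$, stationary in space. Assume that $\operatorname{Var}X\le\sigma^2$, and that*
$$|\operatorname{Cov}(X(t,x),X(t',x'))|\le\sigma^2\varrho^\beta\quad\text{whenever }|x-x'|\ge\varrho .$$
*Let $F$ be a nondecreasing real function on bounded measurable fields, with $F(Y+\mu)=F(Y)+\mu$ for all constants $\mu$. For a cube $K$, let $\bar F$ be the average of $F(X(\cdot,\cdot+z))$ over $z\in K$. Then, for $\varrho\le\varrho_0(K)$,*
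$$\operatorname{Var}\bar F\le C(d,\beta)\,\sigma^2/\log(1/\varrho).$$

*Proof.* The function $F$ is $1$-Lipschitz for the supremum norm. We may therefore replace $X$ by its step approximation on a fine grid, the average by an average over the grid points of $K$, and $F$ by a mollification. These changes are small in $L^2$ and preserve the hypotheses. The gradients of $F$ and of $\bar F$ are now probability vectors on the grid.

Partition $\mathbb T^d$ into cubes $Q$ with side between $\varrho$ and $2\varrho$. Let $m_Q(X)\in[0,1]$ be the mass that $\nabla\bar F(X)$ gives to $[0,T]\times3Q$. Then $\sum_Qm_Q\le3^d$. By stationarity, $\mathbb E\nabla\bar F$ is the average over $K$ of the translates of one probability vector. Hence $\mathbb Em_Q\le\mu_0:=C\varrho^d/|K|$.

Let $\Sigma$ be the covariance matrix, let $X'$ be an independent copy of $X$, and put $X^s=e^{-s}X+\sqrt{1-e^{-2s}}\,X'$. The Gaussian variance identity gives
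$$\operatorname{Var}\bar F=\int_0^\infty e^{-s}\,\mathbb E\big[\nabla\bar F(X)\cdot\Sigma\nabla\bar F(X^s)\big]ds\le\sigma^2\varrho^\beta+\sigma^2\int_0^\infty e^{-s}\sum_Q\mathbb E\big[m_Q(X)m_Q(X^s)\big]ds .$$
By hypercontractivity,
$$\mathbb E[m_Q(X)m_Q(X^s)]\le\|m_Q\|_{1+e^{-s}}^2\le(\mathbb Em_Q)\,\mu_0^{\tanh(s/2)}.$$
Finally, $\int_0^\infty e^{-s}\mu_0^{\tanh(s/2)}ds\le2/\log(1/\mu_0)$, and $\mu_0\le\sqrt\varrho$ for small $\varrho$. ∎

## References

1. J. Aguirre, M. Escobedo. A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions. *Ann. Fac. Sci. Toulouse Math.* 8 (1986/87).
2. V. Arya, A. Banerjee. Strong backward uniqueness for sublinear parabolic equations. arXiv:2004.12572.
3. S. Attanasio, F. Flandoli. Zero-noise solutions of linear transport equations without uniqueness: an example. *C. R. Math. Acad. Sci. Paris* 347 (2009).
4. R. Bafico, P. Baldi. Small random perturbations of Peano phenomena. *Stochastics* 6 (1982).
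5. C. Bardos, L. Tartar. Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines. *Arch. Rational Mech. Anal.* 50 (1973).
6. S. Cerrai, G. Da Prato, F. Flandoli. Pathwise uniqueness for stochastic reaction-diffusion equations in Banach spaces with an Hölder drift component. *Stoch. PDE Anal. Comp.* 1 (2013).
7. S. Chatterjee. *Superconcentration and Related Topics.* Springer, 2014.
8. G. Crippa, E. Luongo, U. Pappalettera. Zero-noise selection and large deviations in $L^\infty_tL^p_x$ for the stochastic transport equation beyond DiPerna–Lions. arXiv:2506.06947.
9. F. Delarue, F. Flandoli. The transition point in the zero noise limit for a 1D Peano example. *Discrete Contin. Dyn. Syst.* 34 (2014).
10. F. Delarue, M. Maurelli. Zero noise limit for multidimensional SDEs driven by a pointy gradient. arXiv:1909.08702.
11. N. Dirr, S. Luckhaus, M. Novaga. A stochastic selection principle in case of fattening for curvature flow. *Calc. Var.* 13 (2001).
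12. T. D. Drivas, A. A. Mailybaev, A. Raibekas. Statistical determinism in non-Lipschitz dynamical systems. arXiv:2004.03075.
13. F. Flandoli. *Random Perturbation of PDEs and Fluid Dynamic Models.* Lecture Notes in Math. 2015, Springer, 2011.
14. H. Fujita, S. Watanabe. On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations. *Comm. Pure Appl. Math.* 21 (1968).
15. L. Galeati, F. Giovagnini, M. Sorella. Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations. arXiv:2606.07096.
16. P. Gassiat, Ł. Mądry. Zero noise limit for singular ODE regularized by fractional noise. arXiv:2401.09970.
17. G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.
18. I. Gyöngy, É. Pardoux. On quasi-linear stochastic partial differential equations. *Probab. Theory Related Fields* 94 (1993).
19. T. Kamae, U. Krengel, G. L. O'Brien. Stochastic inequalities on partially ordered spaces. *Ann. Probab.* 5 (1977).
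20. R. V. Kohn, F. Otto. Upper bounds on coarsening rates. *Comm. Math. Phys.* 229 (2002).
21. A. Kulik, A. Pilipenko. On regularization by a small noise of multidimensional ODEs with non-Lipschitz coefficients. arXiv:2007.10911.
22. S. Muirhead, A. Rivera, H. Vanneuville. The phase transition for planar Gaussian percolation models without FKG. *Ann. Probab.* 51 (2023).
23. A. Pilipenko, F. N. Proske. Small noise perturbations in multidimensional case. arXiv:2106.09935.
24. D. Trevisan. Zero noise limits using local times. *Electron. Commun. Probab.* 18 (2013).
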